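\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Rbar}{\overline{\mathcal{R}}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\begin{center}
{\bf\LARGE Complete proper curves in a ball\\[1mm] from powers of an inner function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of the theorem of Alarc\'on and Forstneri\v c that every bordered Riemann surface can be realized as a complete proper complex curve in a ball, immersed in $\C^2$ and embedded in $\C^n$ for $n\ge 3$, with approximation of a given map. The inductive step is a single global formula, $f\mapsto f+\varphi^N V$, where $\varphi$ is a fixed inner function. Completeness is obtained by differentiating this formula.

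\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Bordered Riemann surface, complete immersion, proper holomorphic map, inner function.

\smallskip
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32H02, 32H35, 30F99, 53C42.}
\end{quote}

\section{Introduction}\label{sec:intro}

In 1977 Yang \cite{Yang} asked whether a complex submanifold of $\C^n$ can be both bounded and complete. (An immersion into $\C^n$ is {\em complete} if it takes every divergent path to a path of infinite length.) Jones \cite{Jones} showed that it can: using BMO duality, he found such discs, immersed in $\C^2$ and embedded in $\C^3$. Alarc\'on and L\'opez \cite{AL}, building on Nadirashvili's work on minimal surfaces \cite{Nad}, obtained curves of every topological type, but without control of the complex structure. The survey \cite{Survey} describes these and later developments.

Alarc\'on and Forstneri\v c \cite[Theorems 1 and 2]{AF} were the first to prescribe the complex structure beyond the disc. The purpose of this paper is to give a simpler proof of their results, which read as follows.

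\begin{theorem}\label{th:1}
If $\Rcal$ is a bordered Riemann surface, then there exist a complete proper holomorphic immersion of $\Rcal$ into the unit ball of $\C^2$ and a complete proper holomorphic embedding of $\Rcal$ into the unit ball of $\C^3$.
\end{theorem}

This follows by applying the next theorem to a constant map.

\begin{theorem}\label{th:2}
Let $\Rcal$ be a bordered Riemann surface, $B\subset\C^n$ $(n\ge 2)$ an open ball, and $f\colon\Rbar\to B$ a continuous map which is holomorphic in $\Rcal$. For every compact set $K\subset\Rcal$ and every $\epsilon>0$ there is a complete proper holomorphic immersion $\hat f\colon\Rcal\to B$ with $|\hat f-f|<\epsilon$ on $K$. If $n\ge3$, then $\hat f$ can be taken to be an embedding.
\end{theorem}

We keep the scheme of \cite{Nad,AL,AF}. The boundary of the curve is pushed repeatedly in a direction orthogonal to its position vector. A push of size $\delta$ adds $\delta^2$ to the square of the radius and should add about $\delta$ to the distance to the boundary, so one takes $\delta$ of order $1/j$ at the $j$-th step. The difficulty is to make the push without creating shortcuts. In \cite{AF} the boundary is cut into short arcs. Their endpoints are drawn out along long curves by the method of exposing points of Forstneri\v c and Wold \cite{FW}, a Riemann--Hilbert problem is solved on a disc next to each arc, and the solutions are glued. Lengths are then estimated according to the pieces that a path visits. The later versions of this argument for minimal surfaces and null curves \cite{ADFL,AF2026} also combine exposing of points with Riemann--Hilbert problems.

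We push the whole boundary at once, by setting
\begin{equation}\label{eq:intro}
	F=f+\varphi^N V .
\end{equation}
Here $\varphi$ is a nonconstant holomorphic function of modulus one on the boundary, and $V$ is a meromorphic map which is nearly orthogonal to $f$ on the boundary and has size about $\delta$ there. Where $1-|\varphi|$ is comparable to $1/N$, the derivative $dF/d\varphi$ has size about $N\delta$ {\em at every point}. Crossing this region therefore costs a fixed multiple of $\delta$, whichever way one goes. There are no shortcuts to block, and the subdivision, the exposing of points and the gluing all become unnecessary.

Deformations like \eqref{eq:intro} are well known in the construction of proper maps. On the disc, with $\varphi(z)=z$, formula \eqref{eq:intro} is the simplest case of the approximate solution of the Riemann--Hilbert problem, which goes back to Forstneri\v c and Globevnik \cite{FG} and is used locally in \cite{AF}. The closest global construction we know is due to Forstneri\v c \cite{F}. He approximates the boundary data by meromorphic maps, cancels their poles with a function provided by \v Cerne's theorem \cite{Cerne}, and obtains proper maps which are smooth up to the boundary, and hence not complete. Drinovec Drnov\v sek \cite{DD} obtained complete proper embeddings without exposing points, by adding sums of peak functions in orthogonal directions, but her target ball must have large dimension. What we add is the observation that with a power of one inner function the deformation itself forces completeness, already in $\C^2$. The extensions to convex domains and Stein manifolds discussed in \cite{AF} are not treated here.

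Sec.\ \ref{sec:preli} recalls three classical facts and proves two elementary lemmas. The deformation \eqref{eq:intro} is studied in Sec.\ \ref{sec:main}, and it is iterated in Sec.\ \ref{sec:proof} to prove Theorem \ref{th:2}.

\section{Preliminaries}\label{sec:preli}

We write $|\cdot|$ for the Euclidean norm and $\T$ for the unit circle in $\C$. A {\em bordered Riemann surface} $\Rcal$ is the interior of a compact connected Riemann surface $\Rbar$ with nonempty smooth boundary $b\Rcal$. We regard $\Rbar$ as a domain with real analytic boundary in its double, a compact Riemann surface, and denote by $\Ocal(\Rbar)$ the algebra of functions holomorphic in some neighborhood of $\Rbar$. A path $\gamma\colon[0,1)\to\Rcal$ is {\em divergent} if it eventually stays outside each compact subset of $\Rcal$. To test completeness it suffices to consider piecewise smooth paths.

We use the following classical results.
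\begin{enumerate}[\sf (A)]
\item (Ahlfors \cite{Ahlfors}, together with the reflection principle.) There is an {\em inner function}, that is, a nonconstant $\varphi\in\Ocal(\Rbar)$ with $|\varphi|=1$ on $b\Rcal$.
\item (Riemann--Roch on the double; see \cite[\S 17]{Forster}.) For some $m$ there is a map $\psi\in\Ocal(\Rbar)^m$ which is an injective immersion near $\Rbar$.
\item (Mergelyan's theorem, in the form due to Bishop \cite{Bishop}.) A continuous function on $\Rbar$ which is holomorphic in $\Rcal$ is a uniform limit on $\Rbar$ of functions in $\Ocal(\Rbar)$.
\end{enumerate}
On the disc one takes $\varphi(z)=\psi(z)=z$. Fact {\sf (C)} is used only once, to make the initial map holomorphic across the boundary.

Fix $\varphi$ and $\psi$ for the rest of the paper. By the maximum principle $|\varphi|<1$ in $\Rcal$, so the sets $\{x\in\Rbar\colon|\varphi(x)|\le r\}$, $0<r<1$, are compact subsets of $\Rcal$ which exhaust it. Hopf's lemma, applied to $\log|\varphi|$, shows that $d\varphi\ne0$ on $b\Rcal$. For integers $N\ge2$ we set
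\begin{equation}\label{eq:ring}
	A_N=\Big\{x\in\Rcal\colon\ 1-\frac1N\le|\varphi(x)|\le1-\frac1{2N}\Big\}.
\end{equation}
An inequality $|dF|>a|d\varphi|$ refers to the derivatives in a local holomorphic coordinate; the choice of coordinate is irrelevant.

\subsection{Approximation on the boundary}
The first lemma is a form of Runge's theorem which has a direct proof.

\begin{lemma}\label{lem:approx}
For every continuous map $v\colon b\Rcal\to\C^n$ and every $\eta>0$ there exist $g\in\Ocal(\Rbar)^n$ and an integer $k\ge0$ such that $|\varphi^{-k}g-v|<\eta$ on $b\Rcal$.
\end{lemma}

\begin{proof}
For $\zeta\in\T$ the fiber $\{x\in b\Rcal\colon\varphi(x)=\zeta\}$ is finite. Hence some map $g_\zeta\in\Ocal(\Rbar)^n$, polynomial in $\psi$, agrees with $v$ on it. Since $b\Rcal$ is compact, $\zeta$ has an open neighborhood $U_\zeta\subset\T$ such that $|g_\zeta-v|<\eta$ on $b\Rcal\cap\varphi^{-1}(U_\zeta)$. Cover $\T$ by finitely many sets $U_{\zeta_i}$ and let $\{\chi_i\}$ be a subordinate continuous partition of unity. Then
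\[
	\Big|\sum_i(\chi_i\circ\varphi)\,g_{\zeta_i}-v\Big|<\eta\quad\text{on } b\Rcal .
\]
By Weierstrass' theorem we may replace each $\chi_i$ by a Laurent polynomial so close to it on $\T$ that this inequality still holds. The sum then has the form $\varphi^{-k}g$.
\end{proof}

\subsection{General position}
The second lemma is standard.

\begin{lemma}\label{lem:gp}
Let $n\ge2$ and $F\in\Ocal(\Rbar)^n$. For almost every matrix $P\in\C^{n\times m}$ the map $F+P\psi$ is an immersion on $\Rbar$, and it is injective on $\Rbar$ if $n\ge3$.
\end{lemma}

\begin{proof}
Let $x,y$ range over a small open neighborhood of $\Rbar$. Since $d\psi_x\neq0$, the $n$ equations $dF_x+P\,d\psi_x=0$ are independent as equations in $P$, so their solutions $(x,P)$ form a complex manifold of dimension $nm+1-n$. Likewise, the triples $(x,y,P)$ with $x\ne y$ and $F(x)-F(y)+P(\psi(x)-\psi(y))=0$ form a complex manifold of dimension $nm+2-n$. The projection of either manifold to $\C^{n\times m}$ has measure zero when its dimension is less than $nm$, that is, for $n\ge2$ and $n\ge3$, respectively.
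\end{proof}

\section{The Main Lemma}\label{sec:main}

The following lemma is the inductive step in the proof of Theorem \ref{th:2}.

\begin{lemma}\label{lem:main}
Let $n\ge2$, $0<s<t$, and $\delta=\sqrt{t^2-s^2}$. Assume that $f\in\Ocal(\Rbar)^n$ satisfies $|f|<s$ on $\Rbar$. Let $K\subset\Rcal$ be compact and let $\epsilon>0$. For every sufficiently large integer $N$ there is a map $F\in\Ocal(\Rbar)^n$ such that
\begin{enumerate}[\sf (L1)]
\item $|F-f|<\epsilon$ on $K$,
\item $t-\epsilon<|F|<t$ on $b\Rcal$,
\item $|F|>|f|-\epsilon$ on $\Rbar$,
\item $|dF|>\frac13N\delta\,|d\varphi|$ on $A_N$, and
\item $F$ is an immersion on $\Rbar$, and is injective on $\Rbar$ if $n\ge3$.
\end{enumerate}
\end{lemma}

Conditions {\sf (L2)} and {\sf (L3)} will give properness. Condition {\sf (L4)} will give completeness: the values of $|\varphi|$ on the two sides of $A_N$ differ by $1/(2N)$, so a path crossing $A_N$ has an image of length at least $\delta/6$.

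We first choose the map $V$ in \eqref{eq:intro}, independently of $N$, and then check the five conditions for large $N$.

\smallskip\noindent{\bf Proof of Lemma \ref{lem:main}.}
Write $f=(f_1,\dots,f_n)$. The set $f_1(b\Rcal)\subset\C$ has area zero. After adding a small constant to $f_1$ and halving $\epsilon$, we may therefore assume that $f_1$ has no zeros on $b\Rcal$.

\subsection{Choosing the direction}
Since $\delta^2+\max_{\Rbar}|f|^2<t^2$, there is a positive number $\tau$ with $t-\epsilon<\tau<t$ and $\tau^2>\delta^2+\max_{\Rbar}|f|^2$. Define a continuous map $v\colon b\Rcal\to\C^n$ by
\[
	v=\sqrt{\frac{\tau^2-|f|^2}{|f_1|^2+|f_2|^2}}\;\big(-\overline{f_2},\,\overline{f_1},\,0,\dots,0\big).
\]
It is hermitian orthogonal to $f$, and $|v|^2=\tau^2-|f|^2>\delta^2$. Thus $|f+wv|^2=|f|^2+|w|^2|v|^2$ for all $w\in\C$, and the following inequalities hold on $b\Rcal$ with $V=v$:
\begin{enumerate}[\sf (i)]
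\item $|V|>\delta$,
\item $|f+wV|>|f|-\epsilon$ whenever $|w|\le1$,
\item $t-\epsilon<|f+wV|<t$ whenever $|w|=1$.
\end{enumerate}
These are strict inequalities on compact sets. By Lemma \ref{lem:approx} they also hold on $b\Rcal$ for some map $V=\varphi^{-k}g$ with $g\in\Ocal(\Rbar)^n$. By continuity, they hold for this $V$ on the collar
\[
	C=\{x\in\Rbar\colon|\varphi(x)|\ge r\}
\]
if $r\in(0,1)$ is close to $1$. Fix such an $r$ for which also $C\cap K=\varnothing$ and $d\varphi\ne0$ on $C$. On $C$ we denote the derivative $d/d\varphi$ by a prime, and we set $M=\max_C(|f'|+|V'|)$.

\subsection{Checking the properties of $F$}
For $N\ge k$ let
\[
	F=f+\varphi^NV=f+\varphi^{N-k}g\in\Ocal(\Rbar)^n .
\]
On $\Rbar\setminus C$ we have $|F-f|\le r^{N-k}\max_{\Rbar}|g|$, which is less than $\epsilon$ for large $N$. This gives {\sf (L1)}, and also {\sf (L3)} outside $C$. Taking $w=\varphi(x)^N$ at the point $x$, we get {\sf (L3)} on $C$ from {\sf (ii)}, and {\sf (L2)} from {\sf (iii)}.

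For large $N$ the set $A_N$ lies in $C$, and on it $|\varphi|^{N-1}\ge(1-1/N)^{N-1}>1/e$. By {\sf (i)},
\[
	|F'|=\big|N\varphi^{N-1}V+f'+\varphi^NV'\big|\ge\frac{N\delta}{e}-M\quad\text{on }A_N .
\]
As $e<3$, the right-hand side exceeds $N\delta/3$ for large $N$. This is {\sf (L4)}.

Finally, {\sf (L1)}--{\sf (L4)} are strict inequalities for $F$ and $dF$ on compact sets. They remain true for $F+P\psi$ when $P$ is small, so Lemma \ref{lem:gp} allows us to arrange {\sf (L5)} as well. \qed

\begin{remark}
Suppose that $\Rcal$ is the disc and that $f=(p,q)$ is a polynomial map of constant nonzero norm on $\T$. Then $v$ is already a Laurent polynomial, and the deformation takes the form
\[
	(p,q)\longmapsto\big(p-az^Nq^*,\ q+az^Np^*\big),\qquad p^*(z)=\overline{p(1/\bar z)},
\]
with a constant $a>0$. It multiplies the norm on $\T$ by exactly $\sqrt{1+a^2}$. This is a weighted variant of the recursions for Golay's complementary pairs \cite{Golay} and the Rudin--Shapiro polynomials \cite{Rudin}.
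\end{remark}

\section{Complete proper immersions to Euclidean balls}\label{sec:proof}

We now prove Theorem \ref{th:2}. After translating and rescaling, $B$ is the unit ball. By {\sf (C)} we may assume that $f\in\Ocal(\Rbar)^n$, still with $|f|<1$ on $\Rbar$. Choose $c\in(0,1)$ with $|f|^2<1-c^2$ on $\Rbar$, and set
\[
	t_j=\sqrt{1-\frac{c^2}{j+1}}\quad(j\ge0),\qquad
	\delta_j=\sqrt{t_j^2-t_{j-1}^2}=\frac{c}{\sqrt{j(j+1)}}\quad(j\ge1).
\]
Then $t_j$ increases to $1$, while $\sum_j\delta_j=\infty$.

Start with $h_0=f$, $N_0=1$, $K_1=K$ and $\epsilon_1=\epsilon/2$. Let $j\ge1$, and suppose that we have $N_{j-1}$, $K_j$, $\epsilon_j$ and a map $h_{j-1}\in\Ocal(\Rbar)^n$ with $|h_{j-1}|<t_{j-1}$ on $\Rbar$. Apply Lemma \ref{lem:main} with
\[
	(f,s,t,K,\epsilon)=(h_{j-1},t_{j-1},t_j,K_j,\epsilon_j)
\]
and with a large integer $N=N_j>2N_{j-1}$, and call the resulting map $h_j$. By {\sf (L2)} and the maximum principle, $|h_j|<t_j$ on $\Rbar$. Let
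\[
	L_j=\{x\in\Rcal\colon|\varphi(x)|\le1-1/(2N_j)\}\supset A_{N_j},
\]
and choose a compact set $K_{j+1}\subset\Rcal$ containing $K_j\cup L_j$ in its interior. Then choose $\epsilon_{j+1}\in(0,\epsilon_j/2)$ so small that the following holds.
\begin{enumerate}
\item[$(*_j)$] Every holomorphic map $G\colon\Rcal\to\C^n$ with $|G-h_j|<2\epsilon_{j+1}$ on $K_{j+1}$ is an immersion on $L_j$, is injective on $L_j$ if $n\ge3$, and satisfies $|dG|>\frac13N_j\delta_j|d\varphi|$ on $A_{N_j}$.
\end{enumerate}
This is possible because $h_j$ has these properties by {\sf (L4)} and {\sf (L5)}, they are stable under $\mathcal{C}^1$-small perturbations near $L_j$, and Cauchy's estimates make $G-h_j$ small in that sense. The induction may now continue.

The sets $L_j$ increase and exhaust $\Rcal$, and $\sum_{i>j}\epsilon_i<2\epsilon_{j+1}$. By {\sf (L1)}, the maps $h_j$ converge uniformly on compacta to a holomorphic map $\hat f\colon\Rcal\to\C^n$ with
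\begin{equation}\label{eq:limit}
	|\hat f-h_j|<2\epsilon_{j+1}\quad\text{on }K_{j+1},\qquad j\ge0 .
\end{equation}
The case $j=0$ says that $|\hat f-f|<\epsilon$ on $K$. We verify the remaining claims in turn.

\begin{itemize}
\item $\hat f$ is an immersion, and it is injective if $n\ge3$.
\end{itemize}

By \eqref{eq:limit}, condition $(*_j)$ applies to $G=\hat f$ for every $j\ge1$. Any two points of $\Rcal$ lie in a common $L_j$.

\begin{itemize}
\item $\hat f$ is a proper map into $B$.
\end{itemize}

We have $|\hat f|\le1$, and $\hat f$ is nonconstant, so $|\hat f|<1$ by the maximum principle. Fix $j\ge1$. Summing {\sf (L3)} over all steps after the $j$-th gives
\[
	|\hat f|\ge|h_j|-\sum_{i>j}\epsilon_i>|h_j|-\epsilon_j\quad\text{on }\Rcal .
\]
By {\sf (L2)}, $|h_j|>t_j-\epsilon_j$ near $b\Rcal$. Hence $|\hat f|>t_j-2\epsilon_j$ outside a compact subset of $\Rcal$. Since $t_j-2\epsilon_j\to1$, the map $\hat f\colon\Rcal\to B$ is proper. For $n\ge3$ it is a proper injective immersion, and so an embedding.

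\begin{itemize}
\item $\hat f$ is complete.
\end{itemize}

Let $\gamma$ be a piecewise smooth divergent path in $\Rcal$. Then $|\varphi\circ\gamma|$ tends to $1$. For every large $j$ there is therefore a subpath $\gamma_j$ which lies in $A_{N_j}$ and joins the level $|\varphi|=1-1/N_j$ to the level $|\varphi|=1-1/(2N_j)$. By $(*_j)$,
\[
	\length(\hat f\circ\gamma_j)\ge\frac{N_j\delta_j}{3}\,\length(\varphi\circ\gamma_j)
	\ge\frac{N_j\delta_j}{3}\cdot\frac1{2N_j}=\frac{\delta_j}{6}.
\]
The sets $A_{N_j}$ are pairwise disjoint because $N_j>2N_{j-1}$, so the subpaths $\gamma_j$ do not overlap. As $\sum_j\delta_j=\infty$, the path $\hat f\circ\gamma$ has infinite length.

This proves Theorem \ref{th:2}, and with it Theorem \ref{th:1}. \qed

\begin{thebibliography}{99}

\bibitem{Ahlfors}
Ahlfors, L.V.: Open Riemann surfaces and extremal problems on compact subregions. Comment.\ Math.\ Helv.\ {\bf 24} (1950) 100--134

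\bibitem{Survey}
Alarc\'on, A.: The Yang problem for complete bounded complex submanifolds: a survey. \texttt{arXiv:2212.08521}

\bibitem{ADFL}
Alarc\'on, A.; Drinovec Drnov\v sek, B.; Forstneri\v c, F.; L\'opez, F.J.: Every bordered Riemann surface is a complete conformal minimal surface bounded by Jordan curves. Proc.\ Lond.\ Math.\ Soc.\ (3) {\bf 111} (2015) 851--886

\bibitem{AF}
Alarc\'on, A.; Forstneri\v c, F.: Every bordered Riemann surface is a complete proper curve in a ball. Math.\ Ann.\ {\bf 357} (2013) 1049--1070

\bibitem{AF2026}
Alarc\'on, A.; Forstneri\v c, F.: The Calabi--Yau and Sullivan conjectures for minimal surfaces with symmetries. \texttt{arXiv:2610.31847}

\bibitem{AL}
Alarc\'on, A.; L\'opez, F.J.: Null curves in $\C^3$ and Calabi--Yau conjectures. Math.\ Ann.\ {\bf 355} (2013) 429--455

\bibitem{Bishop}
Bishop, E.: Subalgebras of functions on a Riemann surface. Pacific J.\ Math.\ {\bf 8} (1958) 29--50

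\bibitem{Cerne}
\v Cerne, M.: Nonlinear Riemann--Hilbert problem for bordered Riemann surfaces. Amer.\ J.\ Math.\ {\bf 126} (2004) 65--87

\bibitem{DD}
Drinovec Drnov\v sek, B.: Complete proper holomorphic embeddings of strictly pseudoconvex domains into balls. \texttt{arXiv:1501.00588}

\bibitem{Forster}
Forster, O.: Lectures on Riemann Surfaces. Graduate Texts in Mathematics 81, Springer, New York (1981)

\bibitem{F}
Forstneri\v c, F.: Embedding bordered Riemann surfaces in strongly pseudoconvex domains. \texttt{arXiv:2204.06841}

\bibitem{FG}
Forstneri\v c, F.; Globevnik, J.: Discs in pseudoconvex domains. Comment.\ Math.\ Helv.\ {\bf 67} (1992) 129--145

\bibitem{FW}
Forstneri\v c, F.; Wold, E.F.: Bordered Riemann surfaces in $\C^2$. J.\ Math.\ Pures Appl.\ (9) {\bf 91} (2009) 100--114

\bibitem{Golay}
Golay, M.J.E.: Complementary series. IRE Trans.\ Inform.\ Theory {\bf 7} (1961) 82--87

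\bibitem{Jones}
Jones, P.W.: A complete bounded complex submanifold of $\C^3$. Proc.\ Amer.\ Math.\ Soc.\ {\bf 76} (1979) 305--306

\bibitem{Nad}
Nadirashvili, N.: Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces. Invent.\ Math.\ {\bf 126} (1996) 457--465

\bibitem{Rudin}
Rudin, W.: Some theorems on Fourier coefficients. Proc.\ Amer.\ Math.\ Soc.\ {\bf 10} (1959) 855--859

\bibitem{Yang}
Yang, P.: Curvature of complex submanifolds of $\C^n$. In: Several Complex Variables, Proc.\ Sympos.\ Pure Math.\ 30, Part 2, 135--137. Amer.\ Math.\ Soc., Providence (1977)

\end{thebibliography}

\end{document}
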